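\documentclass[reqno, 10pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, a4wide}
\usepackage[colorlinks=true]{hyperref}

\title[One-parameter groups of non-local symmetries]
{One-parameter groups of non-local symmetries acting on instanton moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cpthree}{\mathbb{C}P^3}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
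\newcommand{\sutwo}{\mathfrak{su}_2}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Laur}{(\!(\zeta)\!)}
\newcommand{\vs}{\vskip .2cm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We ask which paths in the moduli space of $\SU_2$ instantons of charge $k$ on $\R^4$ are orbits of one-parameter groups of non-local symmetries of the self-dual Yang--Mills equations. For $k=1$, under a technical hypothesis, Grant found only scalings. We drop the hypothesis and treat all $k$. A path is an orbit with a nilpotent, meromorphic generator if and only if the Gram matrix of its ADHM data can be chosen rational in time. On a bounded interval, quotients of entire functions of exponential type also give orbits, as do elliptic functions, and every orbit has meromorphic data of order at most two. In particular, every path of one-instantons is a limit of orbits. If the holomorphic frames may also vary with time, a single element of the Kac--Moody algebra generates every smooth path in the moduli space.
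\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

The self-dual Yang--Mills equations on $\R^4$ have an infinite-dimensional algebra of non-local symmetries, found by Chau and her collaborators~\cite{CGW}. Crane~\cite{Cr} integrated this algebra to a group acting on twistor patching matrices, in which a holomorphic matrix function $T$ generates the flow $G \mapsto e^{-tT} G e^{-tT^*}$. Such a flow usually destroys the finiteness of the action. Grant~\cite{G1} asked which flows remain inside the moduli space $\cM_k$ of $k$-instantons. He showed that each tangent vector to $\cM_k$ is the initial velocity of some flow. He also showed, under a technical hypothesis, that the only flows that stay in $\cM_1$ are scalings~\cite[Theorem~5.1]{G1}. The hypothesis is that a particular matrix, computed from the ADHM data in a particular frame, equals $-T$ up to an infinitesimal change of frame. Grant regarded his result as evidence that the symmetries have orbits of high codimension (see also~\cite{G2}), and left open whether more flows appear when the hypothesis is dropped.

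The aim of this paper is to answer that question, for every $k$. Our main result is Theorem~\ref{main}. It says that a path in $\cM_k$ is an orbit with $T$ nilpotent and meromorphic precisely when the Gram matrix of its ADHM data can be chosen rational in $t$. For unrestricted $T$ and bounded time intervals, it says that Gram matrices built from entire functions of exponential type, or from elliptic functions, give orbits. Conversely, every orbit has a meromorphic Gram matrix of order at most two, and this bound is attained. It follows that conformal flows on $\cM_k$ are orbits and that, for odd $k$, an algebraic curve in $\cM_k$ contains a non-constant orbit exactly when its genus is at most one. On $\cM_1$, orbits approximate every path, and a single orbit passes through any finite set of points (Theorem~\ref{one}). Grant also allows the flow to be accompanied by a time-dependent change of holomorphic frame. In Theorem~\ref{frames} we show that, with this freedom and a suitable choice of frames, every smooth path in $\cM_k$ arises from one fixed $T$.

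The idea is to write the patching matrix as $g^* g$ with $g$ rational, so that the connection depends only on the poles of $g$. Rational matrices have been used to construct instantons since the work of Belavin and Zakharov~\cite{BZ}; see~\cite{Li} for a recent treatment of the ADHM construction as a Darboux transformation. Our point is that one pole with complicated dependence on $t$ can be exchanged for many poles, each with very simple dependence on $t$. A whole family of instantons then fits into one linear ansatz of Atiyah--Ward type~\cite{AW}. This is a different matter from transitivity of the symmetry group, which Takasaki~\cite{T} studied for local complex solutions, since we require a constant generator and finite action at all times.

\vs
In Section~\ref{sec:prelim} we fix notation and state the results that we quote. Section~\ref{sec:normal} gives the normal form for families of patching matrices. The main theorem is proved in Section~\ref{sec:groups} and specialised to $k=1$ in Section~\ref{sec:one}. Section~\ref{sec:frames} treats time-dependent frames. We close with the questions that remain open, and an Appendix contains an algebraic lemma.

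\section{Preliminaries}
\label{sec:prelim}

\subsection{Twistor space and patching matrices}
Our conventions are those of~\cite[\S2]{G1}. We write points of $\R^4$ as $x = (u,v) \in \C^2$ and use affine coordinates $[1, z, w_1, w_2]$ on $\cpthree$. The real line $L_x$ is given by $w_1 = u - z \bar v$, $w_2 = v + z \bar u$. The real structure $\sigma$ is induced by $(z_1, z_2, z_3, z_4) \mapsto (-\bar z_2, \bar z_1, -\bar z_4, \bar z_3)$. For a scalar or matrix function $f$ we put $f^* := (f \circ \sigma)^{\dagger}$, so that
\begin{equation}
z^* = -1/z, \qquad w_1^* = w_2/z, \qquad w_2^* = -w_1/z.
\label{star}
\end{equation}
A scalar function is \emph{real} if $f^* = f$, and a matrix $\kappa$ of determinant one is \emph{unitary} if $\kappa^* \kappa = 1$. Where $z \neq 0$, we may replace $w = (w_1, w_2)$ by the real coordinates
\[
y_1 := w_1 + w_2/z, \qquad y_2 := i (w_1 - w_2/z).
\]
Let $\Delta$ be the open unit disc in the $z$-plane, let $\cS_0 := \{ (w,z) : |z| < 1 + \epsilon \}$, and let $\cS_\infty := \sigma(\cS_0)$. We decrease $\epsilon > 0$ when necessary, always independently of time.

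By the Ward correspondence~\cite{Wa}, a self-dual $\SU_2$ connection $\bA$ on $\R^4$ has a holomorphic \emph{patching matrix} $G \colon \cS_0 \cap \cS_\infty \to \SL_2(\C)$. On each $L_x$ it factorises as
\[
G = \Psi_\infty^{-1} \Psi_0, \qquad \Psi_\infty = (\Psi_0^*)^{-1},
\]
with $\Psi_0(x,z)$ holomorphic for $|z| < 1 + \epsilon$. The patching matrices of the gauge class of $\bA$ are the matrices $h^* G h$ with $h \colon \cS_0 \to \SL_2(\C)$ holomorphic. If $J := \Psi_0(x,0)^\dagger \Psi_0(x,0)$, then $\bA$ is the Chern connection $J^{-1} \partial J$ of the Hermitian metric $J$.

\subsection{Non-local symmetries}
A \emph{generator} is a holomorphic map $T \colon \cS_0 \cap \cS_\infty \to \sltwo(\C)$, independent of time. The corresponding symmetry acts on patching matrices by~\cite{Cr,G1}
\begin{equation}
\dot G = - T G - G T^* + \rho_\infty G + G \rho_0,
\label{Gdot}
\end{equation}
where $\rho_0$ and $\rho_\infty = \rho_0^*$ are holomorphic on $\cS_0$ and $\cS_\infty$, and describe a change of frame. The one-parameter group generated by $T$ is obtained by setting $\rho_0 = 0$.

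Throughout, $k \geq 1$, $I$ is an open interval containing $0$, and a \emph{path} is a continuous map $\bA \colon I \to \cM_k$.

\begin{definition}
A path is an \emph{orbit} if there are a patching matrix $G$ and a generator $T$ such that
\begin{equation}
G(t) := e^{-tT} \, G \, e^{-tT^*}
\label{flow}
\end{equation}
is a patching matrix of $\bA(t)$ for every $t \in I$. The generator is \emph{nilpotent} if $T^2 = 0$. It is \emph{meromorphic} if $p(z) T^*$ extends holomorphically to $\cS_0$ for some polynomial $p$ whose zeros lie in $\Delta$.
\end{definition}

Replacing $G$ by $h^* G h$ replaces $T^*$ by $h^{-1} T^* h$. Hence these notions do not depend on which patching matrix of $\bA(0)$ is used.

\subsection{The ADHM construction}
\label{sec:ADHM}
Let $W = \C^k$. Let $V$ be a complex symplectic space of dimension $2k+2$, with an anti-linear map $j$ such that $j^2 = -1$, $(j\mathbf v, j\mathbf v') = \overline{(\mathbf v, \mathbf v')}$ and $(\mathbf v, j \mathbf v) > 0$ for $\mathbf v \neq 0$. ADHM data are linear maps $A(\mathbf z) = \sum_{p=1}^4 z_p A_p \colon W \to V$ that satisfy $j A(\mathbf z) \xi = A(\sigma \mathbf z) \bar\xi$ and are injective, with isotropic image $U_{\mathbf z}$, for all $\mathbf z \neq 0$. The bundle $E$ on $\cpthree$ with fibres $U_{\mathbf z}^\perp / U_{\mathbf z}$ corresponds to a $k$-instanton, and all $k$-instantons arise in this way~\cite{ADHM,At}. On the line $L_0$, it is the constant bundle with fibre $V_0 := (A_1 W \oplus A_2 W)^\perp$.

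The map $j$ acts on local sections of $E$, with $j(f \mathbf s) = f^* j \mathbf s$. Let $\mathbf e = (\mathbf e_1, \mathbf e_2)^T$ be a frame over $\cS_0$ with $(\mathbf e_1, \mathbf e_2) = 1$. Then $\hat{\mathbf e} := (-j \mathbf e_2, j \mathbf e_1)^T$ is a frame over $\cS_\infty$, and the equation $\hat{\mathbf e} = G \mathbf e$ defines a patching matrix~\cite[\S3]{G1}. If $\det g = 1$, a direct calculation gives
\begin{equation}
\widehat{g \mathbf e} = (g^*)^{-1} \hat{\mathbf e}.
\label{hat}
\end{equation}

The \emph{Gram matrix} of the data is the array $\omega = (\omega_{pq})$ of symmetric $k \times k$ matrices
\[
\omega_{pq}(\xi, \xi') := (A_p \xi, A_q \xi').
\]
It is a skew form of rank $2k+2$ on $\C^4 \otimes W$, and it determines the data because $V = (\C^4 \otimes W)/\ker \omega$. The block $\omega_{12}$ is real and positive definite, and $\cM_k$ is the space of Gram matrices modulo $\GL_k(\R)$. Omitting all conditions that involve $j$ gives \emph{complex Gram matrices}, which are the hypernets of quadrics of Barth and Tyurin. They form a principal $\GL_k(\C)/\{\pm 1\}$ bundle over the moduli space $\mathcal I_k$ of instanton bundles on $\cpthree$ (see~\cite[\S2]{CTT} and~\cite[Theorem~2.1]{BMT}). The space $\cM_k$ consists of non-singular real points of $\mathcal I_k$, since deformations of instantons are unobstructed~\cite{AHS}.

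\begin{definition}
Let $F \supset \R$ be a field of meromorphic functions of $t \in \C$ that are real on the real axis, and let $F_I$ be the subring of functions with no pole in $I$. A path is \emph{defined over $F$} if it has Gram matrices $\omega(t)$, $t \in I$, whose entries have real and imaginary parts in $F_I$.
\end{definition}

Apart from $\R(t)$, we use two kinds of field. Let $\mathcal E_\rho$ be the ring of entire functions that are real on the real axis and satisfy $|f(t)| \leq C \exp(C |t|^\rho)$ for some $C$, and let $\cF_\rho$ be its field of fractions. For a lattice $\Lambda = \bar\Lambda$, let $\cF(\Lambda)$ be the field of $\Lambda$-elliptic functions that are real on the real axis. The Weierstrass sigma function shows that $\cF(\Lambda) \subset \cF_2$. By counting poles, a non-constant elliptic function lies in no $\cF_\rho$ with $\rho < 2$.

\subsection{Projective modules}
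We need the following results of Quillen, Suslin and Murthy~\cite[Chapter~V]{Lam}, and of Lindel~\cite{Lin}.

\begin{theorem}
\label{QS}
Let $D$ be a regular ring that either has dimension at most two or is finitely generated over a field. Then every finitely generated projective $D[X_1, \dots, X_n]$-module is extended from $D$. In particular, it is free if its restriction to $X = 0$ is free, which is automatic when $D$ is a principal ideal domain.
\end{theorem}

\section{A normal form for families of patching matrices}
\label{sec:normal}

In this section $\bA$ is a path defined over $F$, and either $I$ is bounded or $F = \R(t)$. Thus non-zero elements of $F \otimes \C$ have finitely many zeros in $I$.

\begin{notation}
Let $\cK$ be the ring of rational functions of $z$ with no pole on the unit circle. For a real algebra $R$ of real-analytic functions on $I$, put $R_\C := R \otimes \C$ and $\cK_R := R \otimes_\R \cK[w_1, w_2]$. For $a \in \Delta$, put $\zeta := z - a$ and
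\[
\cL_a(R) := \SL_2\big( R_\C[w]\Laur \big), \qquad
\cL_a^+(R) := \SL_2\big( R_\C[w][[\zeta]] \big),
\]
with the $\zeta$-adic topology. Let $E_{12}, E_{21}$ be the usual matrix units, and let $\cL_a^{\mathrm{el}}(R)$ be the subgroup generated by all elementary matrices $1 + f E_{12}$ and $1 + f E_{21}$ in $\cL_a(R)$. The \emph{singularity} of a matrix $g$ at $a$ is the coset $[g]_a := g \cL_a^+(R)$. A coset is \emph{elementary} if it meets $\cL_a^{\mathrm{el}}(R)$. For a fixed value of $t$ we use the same notation with $R = \R$.
\end{notation}

We use two observations repeatedly. First, $\cL_a^+(R)$ is open, so a singularity is unchanged on left multiplication by any matrix sufficiently close to $1$. Secondly, if $g^* g$ is a patching matrix of a connection, then so is $g'^* g'$ whenever
\begin{equation}
g' = \kappa \, g \, h,
\label{equiv}
\end{equation}
with $\kappa$ unitary and holomorphic on $\cS_0 \cap \cS_\infty$, and $h \colon \cS_0 \to \SL_2(\C)$ holomorphic. This applies in particular if $g$ and $g'$ have the same singularity at every point of $\Delta$.

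\subsection{Elementary singularities}
The group $\SL_2(\C[w_1, w_2])$ is not generated by elementary matrices~\cite{Co}, so the last assertion of the next lemma needs an argument. We use a variant of the change of variables in Nagata's proof of Noether normalisation.

\begin{lemma}
\label{start}
Let $R = F_I$. There is $g \in \SL_2(\cK_R)$ such that $g(t)^* g(t)$ is a patching matrix of $\bA(t)$ for all $t \in I$, the singularity $[g]_a$ is trivial for $a \neq \frac12$, and $[g]_{1/2}$ is elementary.
\end{lemma}

\begin{proof}
By Lemma~\ref{euclid}(a), $R_\C$ is a principal ideal domain whose maximal ideals are given by points of $I$. Hence $V := R_\C^{4k} / \ker \omega$ is free of rank $2k+2$, with a non-degenerate form. The locus in projective space over $R_\C$ where $A(\mathbf z)$ fails to be injective is closed and has no closed points, so it is empty. We obtain an algebraic bundle $E$ over $R_\C$. By Theorem~\ref{QS}, it has a frame $\mathbf e$ over $R_\C[z, w]$, which we scale so that $(\mathbf e_1, \mathbf e_2) = 1$. Let $G$ be the resulting patching matrix.

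Let $M$ be the module of sections of $E$ over $R_\C[z^{\pm1}, y_1, y_2]$. By~\eqref{star}, the map $\mathbf s \mapsto z \, j \mathbf s$ is an anti-linear involution of $M$. Its fixed set $M_0$ satisfies $M = M_0 \otimes \C$ and is a projective module over $D[y_1, y_2]$, where $D$ is the ring of real elements of $R_\C[z^{\pm 1}]$. The ring $D$ is regular of dimension at most two, because its complexification is.

The locus $y = 0$ lies in $L_0$. If $\mathbf v$ belongs to a basis of the free module $V_0$, then $(\mathbf v, j \mathbf v)$ is positive on $I$ and so is a unit. Therefore $\mathbf v + z j \mathbf v$ and $i(\mathbf v - z j \mathbf v)$ form a basis of the restriction of $M_0$ to $y = 0$. By Theorem~\ref{QS}, $M_0$ has a basis $\mathbf p, \mathbf q$. The function $(\mathbf p, \mathbf q)/(iz)$ is a real unit, so we may arrange that $(\mathbf p, \mathbf q) = -2iz$. Put
\[
\mathbf u_1 := \tfrac12 (\mathbf p - i \mathbf q), \qquad
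\mathbf u_2 := j \mathbf u_1 = \tfrac{1}{2z} (\mathbf p + i \mathbf q).
\]
Then $(\mathbf u_1, \mathbf u_2) = 1$ and $\hat{\mathbf u} = \mathbf u$. Writing $\mathbf u = g_1 \mathbf e$, we see from~\eqref{hat} that $G = g_1^* g_1$. The only possible pole of $g_1$ in $\Delta$ is at $0$.

The coordinates $(z - \frac12)/(1 + \frac z2)$ and $w/(1 + \frac z2)$ also satisfy~\eqref{star}. Repeating the construction of $\mathbf u$ in these coordinates gives $G = g_2^* g_2$, where the only possible pole of $g_2$ in $\Delta$ is at $\frac12$. Thus $\kappa := g_2 g_1^{-1}$ is unitary.

The real function $\psi := (z - z^{-1} + \frac32)^{-1}$ vanishes at $0$, and its poles are simple and lie at $\frac12$ and $-2$. Define an automorphism of $\cK_R = R \otimes \cK[y_1, y_2]$, commuting with $*$, by
\begin{equation}
\theta_m \colon \quad y_1 \mapsto y_1 + \psi^m, \qquad y_2 \mapsto y_2 + \psi^{m^2}.
\label{theta}
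\end{equation}
Put $g := \theta_m(\kappa) g_1 = \theta_m(\kappa) \kappa^{-1} g_2$. Since $\theta_m(\kappa)$ is unitary, $g^* g = G$. As $m \to \infty$, we have $\theta_m(\kappa) \to \kappa$ in $\cL_0(R)$, so $g$ is regular at $0$ for large $m$. At $\frac12$ we have $[g] = [\theta_m(\kappa)]$, which is elementary for large $m$ by Lemma~\ref{euclid}(b). There are no other poles in $\Delta$.
\end{proof}

\subsection{Separating the singularities}
Define
\[
Z := \begin{pmatrix} 1 & -i \\ z & iz \end{pmatrix}, \qquad
N_+ := Z E_{12} Z^{-1}, \qquad N_- := Z E_{21} Z^{-1}.
\]
Explicitly, $N_\pm = \pm \frac i2 \left( \begin{smallmatrix} 1 & \mp 1/z \\ \pm z & -1 \end{smallmatrix} \right)$, so $N_\pm^* = -N_\pm$. We call a subset $\cN$ of $\sltwo(R_\C[z^{\pm1}, w])$ \emph{admissible for $R$} if it contains $N_\pm$, generates this Lie algebra over $\C[z^{\pm1}]$, and consists of matrices with $N^2 = 0$ and $N^* = -N$. For such $N$, the matrix $1 + fN$ is unitary whenever $f$ is real.

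If $P$ is a commutative $\C$-algebra, a Lie subalgebra of $\sltwo \otimes P$ that contains $\sltwo(\C)$ has the form $\sltwo \otimes P'$ by Schur's lemma, and $P'$ is then a subalgebra. Hence, with $\cN_0 := \{ N_+, N_-, y_1 N_+, y_2 N_+ \}$, the set
\[
\cN(\mathcal G) := \cN_0 \cup \{ \varphi N_+ : \varphi \in \mathcal G \}
\]
is admissible for $R$ whenever $\mathcal G$ generates $R$ as a unital algebra.

\begin{lemma}
\label{dense}
Let $\cN$ be admissible for $R$, and let $a \neq 0$. The closure $\Gamma$ in $\cL_a(R)$ of the group generated by the matrices $1 + fN$, with $f \in \cK$ and $N \in \cN$, contains $\cL_a^{\mathrm{el}}(R)$.
\end{lemma}

\begin{proof}
Since $\cK$ is dense in $\C\Laur$ and $N_\pm \in \cN$, the group $\Gamma$ contains $\SL_2(\C\Laur)$. Let $\mathfrak h$ be the set of matrices of the form $\lim_{n \to \infty} \zeta^{-n} (\gamma_n - 1)$ with $\gamma_n \in \Gamma$. It contains each $fN$. The products $\gamma_n \gamma_n'$ show that it is closed under addition. The group commutators of $\gamma_{\lfloor n/2 \rfloor}$ and $\gamma'_{\lceil n/2 \rceil}$ show that it is closed under brackets. Thus $\mathfrak h \supset \sltwo(\cK_R)$.

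Let $X \in \mathfrak h$ arise from the sequence $\gamma_n$. Then
\[
\diag(\zeta^{-n}, \zeta^n) \, \gamma_{2n} \, \diag(\zeta^n, \zeta^{-n}) \longrightarrow 1 + X_{12} E_{12},
\]
so the limit lies in $\Gamma$. As $\cK_R$ is dense in $R_\C[w]\Laur$, all upper triangular elementary matrices lie in $\Gamma$. The lower triangular ones are conjugate to these under $\SL_2(\C)$.
\end{proof}

\begin{lemma}
\label{separate}
Let $\cN$ be admissible for $R$. For $a \in \Delta$, let $c_a \in \cL_a(R)/\cL_a^+(R)$ be elementary cosets, trivial for $a = 0$ and for all but finitely many $a$. Then there is a unitary $\kappa \in \SL_2(\cK_R)$ such that
\[
\kappa \, c_a = [1 + f_a N_a]_a, \qquad f_a \in \cK, \quad N_a \in \cN,
\]
for all $a \in \Delta$, where $f_a = 0$ for $a = 0$ and for all but finitely many $a$.
\end{lemma}

\begin{proof}
A real element of $\cK$ can be prescribed to any finite order at finitely many points $a \in \Delta$. Indeed, choose $p \in \cK$ with the required expansions at the points $a$ and vanishing to high order at the points $-1/\bar a$, and take $p + p^*$.

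By Lemma~\ref{dense}, each $c_a$ is represented by a product of some number $n_a$ of factors $1 + fN$. We take $n_a = 0$ for the trivial cosets. Suppose that $n_a \geq 2$ at some point $a$, and let $1 + f_1 N$ be the leftmost factor there. Choose a real $f \in \cK$ that agrees with $-f_1$ to high order at $a$, and vanishes to high order at $0$ and at every other point with a non-trivial coset. Multiply all of the cosets by the unitary matrix $1 + fN$. At $a$, this removes the leftmost factor. At the other points just mentioned, it has no effect. At the remaining poles of $f$ in $\Delta$, it creates cosets $[1 + fN]$ with one factor. Thus $\sum_a \max(n_a - 1, 0)$ decreases, and the lemma follows by induction.
\end{proof}

The next result also removes the denominators from the dependence on $t$.

\begin{proposition}
\label{normal}
Let $R_0 \subset F_I$ be a subalgebra such that every element of $F_I$ is a quotient $\varphi/b$, with $\varphi, b \in R_0$ and $b$ nowhere zero on $I$. Let $R \supset R_0$ be an algebra of real-analytic functions on $I$, and let $\cN$ be admissible for $R$. Then there are matrices $g(t) \in \SL_2(\cK[w])$, with poles in a fixed finite set, such that $g(t)^* g(t)$ is a patching matrix of $\bA(t)$ and
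\begin{equation}
[g(t)]_a = [1 + f_a N_a(t)]_a
\label{normalform}
\end{equation}
for all $t \in I$ and $a \in \Delta$. Here $N_a \in \cN$, the functions $f_a \in \cK$ are independent of $t$, and $f_a = 0$ for $a = 0$ and for all but finitely many $a$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ consist of $R_0$ and the reciprocals of its nowhere vanishing elements. Apply Lemma~\ref{separate}, over $F_I$ and with the set $\cN(\mathcal G)$, to the singularities of the matrix in Lemma~\ref{start}. We claim that each resulting singularity has a representative $\gamma_a \in \cL_a^{\mathrm{el}}(R_0)$.

The group $\GL_2(\C\Laur)$ is generated by elementary and diagonal matrices, so it normalises $\cL_a^{\mathrm{el}}(R_0)$. In particular $Z$ does. This proves the claim except for singularities $[1 + f b^{-1} N_+]_a$ in which $f$ has a pole at $a$. For these we use the identity
\[
\begin{pmatrix} 1 & f/b \\ 0 & 1 \end{pmatrix}
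\begin{pmatrix} 0 & -1/b \\ b & 1/f \end{pmatrix}
=
\begin{pmatrix} 1 & 0 \\ b/f & 1 \end{pmatrix}
\begin{pmatrix} f & 0 \\ 0 & 1/f \end{pmatrix}.
\]
The second matrix on the left lies in $\cL_a^+(F_I)$, and the right-hand side lies in $\cL_a^{\mathrm{el}}(R_0)$. Since $Z$ is invertible at $a \neq 0$, conjugating by $Z$ proves the claim.

Now apply Lemma~\ref{separate} again, over $R$ and with the set $\cN$, to the cosets $\gamma_a \cL_a^+(R)$. Multiplying the matrix of Lemma~\ref{start} by the two unitary matrices obtained, and evaluating at $t$, gives $g(t)$.
\end{proof}

\section{One-parameter groups of symmetries}
\label{sec:groups}

\begin{theorem}
\label{main}
Let $k \geq 1$, and let $\bA \colon I \to \cM_k$ be a path.
\begin{enumerate}
\item[(i)] The path is an orbit with a nilpotent, meromorphic generator if and only if it is defined over $\R(t)$.
\item[(ii)] If $I$ is bounded and the path is defined over $\cF_1$, or over some $\cF(\Lambda)$, then it is an orbit.
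\item[(iii)] If $I$ is bounded and the path is an orbit, then it is defined over $\cF_2$. For no $k$ can $\cF_2$ be replaced by $\cF_\rho$ with $\rho < 2$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the generators}
In each case we take $g(t)$ from Proposition~\ref{normal}, and put
\[
g_0 := g(0), \qquad G := g_0^* g_0, \qquad T^* := - g_0^{-1} B g_0,
\]
where $B(z)$ is traceless and holomorphic near the unit circle. Then~\eqref{flow} becomes $G(t) = (e^{tB} g_0)^* (e^{tB} g_0)$. It suffices to choose $B$ so that $e^{tB} g_0$ and $g(t)$ are related as in~\eqref{equiv}.

\begin{proof}[Proof of sufficiency for $\R(t)$ and $\cF_1$]
For $\R(t)$, take $R = R_0 = \R[t]$ and $\mathcal G = \{ t \}$. For $\cF_1$, take $R = R_0 = \mathcal E_1$ and let $\mathcal G$ consist of the elements that vanish at $t = 0$. The hypothesis on $R_0$ holds, because the finitely many zeros of a denominator in $I$ can be divided out. Apply Proposition~\ref{normal} with $\cN = \cN(\mathcal G)$.

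Let $\Sigma$ be the set of points at which $f_a \neq 0$ and $N_a = \varphi_a N_+$ with $\varphi_a \in \mathcal G$. Then $g_0$ is regular on $\Sigma$, and $[g(t)]_a = [g_0]_a$ for $a \notin \Sigma$. Let $H := [N_+, N_-]$. Choose a polynomial $q(z)$ of degree $d \geq 1$, with zeros in $\Delta \setminus \Sigma$, such that $q \, g_0^{-1} N_+ g_0$ and $q \, g_0^{-1} H g_0$ are holomorphic on $\cS_0$. For $a \in \Sigma$, only the principal part of $f_a$ at $a$ matters, so we may assume that $f_a/q$ has no other pole in $\Delta$. Put
\[
\chi_t := \sum_{a \in \Sigma} \varphi_a(t) f_a.
\]
Then $(1 + \chi_t N_+) g_0$ has the same singularities as $g(t)$. In the rational case $\chi_t = t \sum f_a$, and we take $B := (\sum f_a) N_+$. The generator is then nilpotent and meromorphic.

In the remaining case we use a form of the Borel transform. Let $\mathcal O$ be the ring of functions of $z$ holomorphic near $\overline\Delta$. For $r, s \in \mathcal O$ we have
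\[
q r + (q s)^* = q (r - s) + \big( q s + (q s)^* \big).
\]
Adding such a function to $\chi_t$ therefore changes $(1 + \chi_t N_+) g_0$ only as in~\eqref{equiv}. A function $\chi$, holomorphic near the unit circle, has this form provided that the numbers
\[
\langle \chi \rangle_l := \frac{1}{2\pi i} \oint_{|z|=1} \frac{\chi}{q q^*} \, z^{l-d} \, dz, \qquad 0 \leq l < 2d,
\]
all vanish. Indeed, the Laurent series of $\chi/(q q^*)$ then contains only powers $z^n$ with $|n| \geq d$, while $z^d q^*$ is a polynomial in $z$ and $z^{-d} q$ is a polynomial in $1/z$.

Since the $\varphi_a$ have exponential type and vanish at $0$, we may write
\[
\langle \chi_t \rangle_l = \sum_{n \geq 0} c_{l,n} \frac{t^{n+1}}{(n+1)!}, \qquad |c_{l,n}| \leq C^{n+1}.
\]
Let $\mu$ be a constant multiple of $q^2$ with $|\mu| > 2C$ on the unit circle. The residue pairing on $\C[z]/(\mu)$ is non-degenerate, so there are unique polynomials $p_n$ of degree less than $2d$ such that $\frac{1}{2\pi i} \oint p_n z^l \mu^{-1} dz = c_{l,n}$ for $0 \leq l < 2d$. Their coefficients are $O(C^n)$. Hence
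\[
\eta := z^d q q^* \sum_{n \geq 0} p_n \, \mu^{-n-1}
\]
converges near the unit circle. The function $p_n z^l \mu^{m-n-1}$ is a polynomial if $n < m$. If $n > m$, it is $O(z^{-2})$ at infinity and its poles lie in $\Delta$. In both cases its integral vanishes, so $\langle \eta \mu^m \rangle_l = c_{l,m}$. It follows that $\tilde\chi_t := \eta (e^{t\mu} - 1)/\mu$ satisfies $\langle \tilde\chi_t - \chi_t \rangle_l = 0$ for all $l$. Finally, with $B := \frac12 \mu H + \eta N_+$, we have
\[
e^{tB} g_0 = (1 + \tilde\chi_t N_+) \, g_0 \, \exp\big( \tfrac12 t \mu \, g_0^{-1} H g_0 \big),
\]
and the last factor is holomorphic on $\cS_0$.
\end{proof}

\begin{proof}[Proof of sufficiency for $\cF(\Lambda)$]
The lattice $\Lambda$ contains a rectangular lattice with one real and one imaginary generator. After enlarging the field and rescaling $t$, we may therefore assume that $F$ is the field of fractions of
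\[
R_0 := \R[\, \mathrm{sn}^2 t, \ \mathrm{sn}\, t \; \mathrm{cn}\, t \; \mathrm{dn}\, t \,],
\]
where the Jacobi functions have some modulus $m \in (0,1)$. This is the coordinate ring of a non-singular affine curve. So for $f \in F_I$, the ideal $\{ b \in R_0 : bf \in R_0 \}$ has no common zero in $I$. The sum of the squares of its generators is a nowhere vanishing denominator for $f$, as Proposition~\ref{normal} requires.

We use the classical Lax pair of the Euler top. Let $\tau_1, \tau_2, \tau_3$ be a basis of $\sutwo$ with $[\tau_1, \tau_2] = \tau_3$ and cyclic permutations. Put
\[
X_1 := m \, \mathrm{cn}\, t \; \tau_1, \qquad X_2 := \mathrm{dn}\, t \; \tau_2, \qquad X_3 := -m \, \mathrm{sn}\, t \; \tau_3.
\]
Then $\dot X_1 = [X_2, X_3]$, $\dot X_2 = [X_3, X_1]$ and $\dot X_3 = -[X_1, X_2]$. For $s = e^{i\vartheta} \in \C \setminus \{0\}$, the matrices
\[
\mathsf L(t,s) := \cos\vartheta \, X_1 + \sin\vartheta \, X_2 + X_3, \qquad
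\mathsf M(t,s) := -\sin\vartheta \, X_1 + \cos\vartheta \, X_2
\]
therefore satisfy $\dot{\mathsf L} = [\mathsf M, \mathsf L]$. Moreover, $\mathsf M + i \mathsf L$ is regular at $s = 0$, and $\mathsf M - i \mathsf L$ is regular at $s = \infty$. Let $\Phi(t,s)$ solve $\dot\Phi = \mathsf M \Phi$ with $\Phi(0,s) = 1$. Then
\[
\mathsf L(t,s) = \Phi \, \mathsf L(0,s) \, \Phi^{-1}, \qquad \Phi(t, 1/\bar s)^\dagger = \Phi(t,s)^{-1}.
\]

For $l = 0, 1, 2$, put $\Phi_l(t) := \Phi(t,1)^{-1} \Phi(t, i^l) \in \SU_2$. Let $R$ be generated by the entries of the rotation matrices $\mathrm{Ad}\, \Phi_l$. Since $\Phi_0 = 1$, the set $\cN := \bigcup_l \Phi_l \cN_0 \Phi_l^{-1}$ is admissible for $R$. The matrices $\Phi_l \mathsf L(0, i^l) \Phi_l^{-1}$ are obtained from $X_1 + X_3$, $X_2 + X_3$ and $X_3 - X_1$ by a common conjugation. Hence $R$ contains $\tr X_3^2$ and $\tr X_1 X_2 X_3$, and so $R \supset R_0$. Proposition~\ref{normal} now gives a finite set $\Sigma \subset \Delta \setminus \{0\}$ such that
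\[
[g(t)]_a = \Phi_{l(a)}(t) \, [g_0]_a, \qquad a \in \Sigma,
\]
and all other singularities are trivial.

Choose a polynomial $p(z)$, with no zero on the unit circle, that equals $i^{l(a)}$ to high order at each $a \in \Sigma$ and equals $1$ to high order at each $-1/\bar a$. Then $\phi := p/p^*$ satisfies $\phi \phi^* = 1$, so $\Phi(t, \phi(z))$ is unitary. Choose a polynomial $r(z)$ that vanishes to high order on $\Sigma$, equals $-i$ to high order at the zeros of $\phi$ in $\Delta$, and equals $i$ to high order at the poles of $\phi$ in $\Delta$. Put
\[
B := - r \, \mathsf L(0, \phi), \qquad P(t,z) := \Phi(t, \phi) \, e^{tB}.
\]
Then $P(0,z) = 1$ and $\dot P = (\mathsf M(t,\phi) - r \mathsf L(t,\phi)) P$. The coefficient of this equation is holomorphic near $\overline\Delta$, hence so is $P$. At $a \in \Sigma$, the matrix $P$ agrees with $\Phi(t, i^{l(a)})$ to a high order independent of $t$. Thus $\Phi(t,1)^{-1} P g_0$ has the same singularities as $g(t)$. It differs from $e^{tB} g_0$ by a unitary factor on the left.
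\end{proof}

\subsection{Restrictions on orbits}
For the converse, we first control $J$ and then recover the ADHM data from it. The first step uses the description of Birkhoff factorisation by Toeplitz operators and determinants, as in~\cite{SW}.

\begin{lemma}
\label{growth}
For an orbit, normalise $G$ to equal $1$ on $L_0$, and let $J(x,t)$ be the metric determined by $G(t)$. Then the Taylor coefficients of $J$ at $x = 0$ lie in $\cF_2 \otimes \C$. If the generator is nilpotent and meromorphic, they lie in $\C(t)$.
\end{lemma}

\begin{proof}
The normalisation is achieved by the change of frame $h = \Psi_0(0,z)^{-1}$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the non-negative and negative Fourier modes on the unit circle in $L_x$. For real $x$ and $t \in I$, the matrix $X := \Psi_0(x,z)^{-1} \Psi_\infty(x,\infty)$ formed from the factors of $G(t)$ satisfies
\begin{equation}
\Pi_- X = 0, \qquad \Pi_+ (G(t) X) = 1, \qquad X|_{z=0} = J^{-1}.
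\label{toeplitz}
\end{equation}
Hence $(1 - K) X = \Pi_+ (G(t)^{-1})$, where $K := \Pi_+ G(t)^{-1} \Pi_- G(t)$ acts on the Hardy space.

Now let $t \in \C$, and let $x$ lie in a small ball in the complexification $\C^4$. On a fixed annulus, $G(t)^{\pm1}$ is bounded by $e^{C(1+|t|)}$. Truncating its Laurent series shows that the singular values of $K$ satisfy $s_n \leq e^{C(1+|t|) - cn}$ for suitable $C, c > 0$. Both $\delta := \det(1-K)$ and $\delta \, (1-K)^{-1}$ are holomorphic in $(x,t)$. By~\cite[Chapter~V, Theorem~5.1]{GK}, they are bounded in norm by
\[
\prod_n (1 + s_n) \leq e^{C'(1 + |t|)^2}.
\]
Therefore $\delta J^{-1}$ extends holomorphically and obeys a bound of the same form. Since $\delta(0,0) = 1$ and $\det J = 1$, the first assertion follows from Cauchy's estimates in $x$.

Suppose that $T^2 = 0$ and that $p T^*$ is holomorphic on $\cS_0$. Let $\Psi_0, \Psi_\infty$ now denote the factors at $t = 0$, and put
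\[
Y := \Psi_0 (1 - tT^*) X = \Psi_\infty (1 + tT) \, G(t) X.
\]
Then $pY$ is holomorphic inside the circle and $p^* Y$ is holomorphic outside it. So $Y$ lies in a fixed finite-dimensional space of rational matrices. By~\eqref{toeplitz},
\[
\Pi_- \big( (1 + tT^*) \Psi_0^{-1} Y \big) = 0, \qquad
\Pi_+ \big( (1 - tT) \Psi_\infty^{-1} Y \big) = 1.
\]
These are linear equations for $Y$, with coefficients affine in $t$ and analytic in $x$. At $t = 0$, the homogeneous equations have only the zero solution, by Liouville's theorem. Cramer's rule now expresses $Y$, and hence $J^{-1}$, as a quotient of polynomials in $t$ with coefficients analytic in $x$. The denominator is non-zero at $(x,t) = (0,0)$, which proves the second assertion.
\end{proof}

\begin{lemma}
\label{descent}
Let $F = \R(t)$, or let $F = \cF_2$ with $I$ bounded. Suppose that a path is given by metrics $J(x,t)$ whose Taylor coefficients at $x = 0$ lie in $F \otimes \C$. Then it is defined over $F$.
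\end{lemma}

\begin{proof}
Let $\cY$ be the variety of pairs $(\omega, \mathbf b)$, where $\omega$ is a complex Gram matrix with $\omega_{12}$ invertible and $\mathbf b$ is a basis of $V_0$. The ADHM formula defines a holomorphic connection near $0 \in \C^4$. Let $\Theta(\omega, \mathbf b)$ be its Taylor series in the radial gauge determined by $\mathbf b$. The coefficients of $\Theta$ are regular functions on $\cY$. They are invariant under $\GL_k \times \GL_1$, which acts by changing the basis of $W$ and scaling $\omega$.

We claim that each non-empty fibre of $\Theta$ is a free orbit. If two pairs have the same series, the Ward correspondence gives a unique isomorphism between their bundles near $L_0$ that matches the bases. It extends to $\cpthree$, because every vector bundle there is the kernel of a map between sums of line bundles, and a section of $\mathcal O(n)$ near a line is a polynomial. The extension has constant non-zero determinant $c$. It lifts uniquely to an isomorphism of monads~\cite[Lemma~II.4.1.3]{OSS}, and uniqueness implies that the lift multiplies the symplectic form on $V$ by $c$. This proves the claim. Since $\cY \times \cY$ is Noetherian, we may truncate $\Theta$ at a finite order without changing its fibres.

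All of these objects are defined over $\R$. Instanton data with $\mathbf b_2 = j \mathbf b_1$ give real points of $\cY$, and the real points of the target are the $\sutwo$-valued series. Let
\[
P := \begin{pmatrix} J_{11} & J_{12} \\ 0 & 1 \end{pmatrix} \bigg|_{x=0},
\qquad \text{so that} \qquad P^\dagger P = (J_{11} J)|_{x=0}.
\]
The columns of $P^{-1}$ form a scalar multiple of an orthonormal basis. Writing $J^{-1} \partial J$ in the corresponding radial gauge gives an $F$-point $\Theta(t)$ of the target. Its values at all but finitely many $t \in I$ lie in the constructible set $\Theta(\cY)$, so the fibre over this $F$-point is non-empty. By the claim, the fibre is a principal homogeneous space for $\GL_k \times \GL_1$ over $F$. It has an $F$-point by Hilbert's Theorem~90. We obtain $\omega(t)$, with entries in $F \otimes \C$, such that $\pm\omega(t)$ is a Gram matrix of $\bA(t)$ for all but finitely many $t \in I$.

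It remains to remove the exceptions. Multiplying $\omega$ by a diagonal entry of $\omega_{12}$ fixes the sign. Next, diagonalise $\omega_{12}$ over $F$. Its diagonal entries are positive at almost every point of $I$, so their zeros and poles in $I$ have even order. After rescaling the basis of $W$ by rational functions, they are finite and positive throughout $I$. The Gram matrices with $\omega_{12} = 1$ map properly to $\cM_k$, which is their quotient by $\mathrm O_k$. Since the path is continuous, $\omega(t)$ is now bounded near each exceptional point $t_0$, and its limit is a Gram matrix of $\bA(t_0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Lemmas~\ref{growth} and~\ref{descent} give the necessity in (i) and the first part of (iii). For sharpness, translate a fixed instanton through a distance $\mathrm{sn}\, t$ along the real $u$-axis. This replaces $A_1$ by $A_1 - \mathrm{sn}\, t \, A_3$ and $A_2$ by $A_2 - \mathrm{sn}\, t \, A_4$, so the path is an orbit by (ii). The function $\tr(\omega_{34}^{-1} \omega_{14})$ does not depend on the choice of Gram matrix, and along this path it equals a constant minus $k \, \mathrm{sn}\, t$. Hence the path is not defined over $\cF_\rho$ for any $\rho < 2$.
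\end{proof}

\subsection{Some consequences}

\begin{corollary}
The path obtained by applying a one-parameter group of conformal transformations to any $k$-instanton is an orbit on every bounded interval. For translations and special conformal transformations, it is an orbit on the whole of $\R$.
\end{corollary}

\begin{proof}
Such a group acts on $\C^4$ by matrices $e^{tX}$, so the entries of $\omega(t)$ are entire functions of exponential type. In the last two cases $X$ is nilpotent, and the entries are polynomials.
\end{proof}

\begin{corollary}
\label{genus}
Let $k$ be odd, and let $\mathcal C \subset \mathcal I_k$ be an irreducible real algebraic curve that has an arc in $\cM_k$. Then $\mathcal C$ contains a non-constant orbit if and only if its geometric genus is at most one. The condition on the genus is also necessary when $k$ is even.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(iii), a non-constant orbit in $\mathcal C$ gives a non-constant holomorphic map from $\C$ to the smooth projective model of $\mathcal C$. By Picard's theorem, the genus is at most one.

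Conversely, suppose that $k$ is odd. Then every $\GL_k/\{\pm1\}$-torsor over a field of characteristic zero is trivial. Indeed, the determinant is the identity on $\{\pm1\}$, so the obstruction to lifting the torsor to $\GL_k$ factors through $H^1(\GL_1/\{\pm1\}) = 0$, and the lift is trivial by Hilbert's Theorem~90. Hence the generic point of $\mathcal C$ has a Gram matrix over $\R(\mathcal C)$. Up to sign, this represents the instantons on some sub-arc. If the genus is at most one, then $\R(\mathcal C)$ is isomorphic to $\R(t)$ or to some $\cF(\Lambda)$, with $t = 0$ a point of that sub-arc. Theorem~\ref{main} now applies.
\end{proof}

\section{The one-instanton moduli space}
\label{sec:one}

For $k = 1$, the data may be put in the form
\[
A(\mathbf z) = \big( \lambda z_1, \ \lambda z_2, \ \alpha z_1 - \bar\beta z_2 - z_3, \ \beta z_1 + \bar\alpha z_2 - z_4 \big)^T,
\]
where $(\alpha, \beta) \in \C^2$ is the centre and $\lambda > 0$ is the scale~\cite[\S5]{G1}. The Gram matrix, which is unique up to a positive factor, is
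\[
\omega_{12} = \lambda^2 + |\alpha|^2 + |\beta|^2, \quad
\omega_{13} = \beta, \quad \omega_{14} = -\alpha, \quad
\omega_{23} = \bar\alpha, \quad \omega_{24} = \bar\beta, \quad \omega_{34} = 1.
\]

\begin{theorem}
\label{one}
A path in $\cM_1$ is an orbit with a nilpotent, meromorphic generator if and only if $\alpha$, $\beta$ and $\lambda^2$ are rational functions of $t$.

Given a smooth path in $\cM_1$, an integer $r \geq 0$ and finitely many times $t_l$, there is such an orbit, lying in $\cM_1$ for all real $t$, with the same $r$-jet as the path at each $t_l$. It may be chosen arbitrarily $C^r$-close to the path on any given compact interval.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{main}(i) and the formula for $\omega$. For the second, approximate $\alpha$, $\beta$ and $\lambda$ by polynomials with the same $r$-jets at the times $t_l$. If $p$ is the polynomial that approximates $\lambda$, take
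\[
\lambda^2 = p(t)^2 + \varepsilon \prod_l (t - t_l)^{2r+2}
\]
with $\varepsilon > 0$ small. This is positive on $\R$, because $p(t_l) > 0$.
\end{proof}

\begin{remark}
In~\cite[Theorem~5.1]{G1}, a specific frame is fixed and $\dot G$ is written as $dG + Gd^*$ for a specific matrix $d$. The hypothesis $d = -T + \rho_\infty$ then forces $\alpha$ and $\beta$ to be constant and $\lambda^2 = \lambda_0^2/(1 - c \lambda_0^2 t)$. These paths are among those in Theorem~\ref{one}. The two results are consistent, but the restriction to scalings does not survive without the hypothesis.
\end{remark}

\section{Time-dependent frames}
\label{sec:frames}

In~\cite[\S4]{G1}, the generator $T$ in~\eqref{Gdot} is constant, but $\rho_\infty$ may depend on $t$. If the frames in the ADHM construction are not fixed in advance, this equation imposes no restriction on the path.

\begin{theorem}
\label{frames}
For each $k$ there is an integer $n$ with the following property. Let $a_1, \dots, a_n$ be distinct points of $\Delta$, and define a generator $T$, independent of $x$, by
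\[
T^* := \sum_{l=1}^n \frac{E_{12}}{z - a_l}.
\]
Then every smooth path in $\cM_k$ has a smooth family of ADHM patching matrices that satisfies~\eqref{Gdot} with this $T$ and some $\rho_\infty(t) = \rho_0(t)^*$.
\end{theorem}

\begin{proof}
The variety $\cY$ in the proof of Lemma~\ref{descent} is quasi-affine, and is non-singular at the points given by instantons. Its non-singular real points lie in a non-singular affine open subset $\cY'$ defined over $\R$. To obtain one, take real equations for the complement of the non-singular locus in an affine closure, and invert the sum of their squares. The universal bundle over $\cY' \times \C^3$ is trivialised by $\mathbf b$ along $(w,z) = 0$, so it is trivial by Theorem~\ref{QS}. Lifting the path to $\cY'$, we obtain a smooth family of patching matrices $G(t)$ whose entries lie in a finite-dimensional subspace of $\C[z^{\pm1}, w]$ that depends only on $k$.

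Put $D := \frac12 G^{-1} \dot G$, so that $\dot G = D^* G + G D$. The conjugates of $E_{12}$ by products of elementary matrices span $\sltwo(\C[w])$. To see this, note that the conjugates by $1 \mp p E_{21}$ differ by $2p \diag(1,-1)$, and then conjugate by constant matrices. Hence
\[
D = \sum_{i=1}^r p_i(t,z) X_i(w), \qquad X_i = h_i E_{12} h_i^{-1},
\]
where the $p_i$ are Laurent polynomials in $z$, smooth in $t$, and the products $h_i(w)$ depend only on $k$. There is $m \geq 1$, depending only on $k$, such that each $z^{-m-1} G X_i G^{-1}$ is holomorphic on $\cS_\infty$. Let $n := r(m+1)$, and relabel the given points as $a_{il}$, with $1 \leq i \leq r$ and $0 \leq l \leq m$.

Choose smooth functions $c_{il}(t)$ such that the Laurent series of $p_i + \sum_l c_{il}/(z - a_{il})$ on the unit circle has no terms in $z^{-1}, \dots, z^{-m}$. For each $i$, this is a Vandermonde system of $m$ equations in $m+1$ unknowns. Its kernel contains a vector with no zero entry, so we may arrange that no $c_{il}$ ever vanishes. Write $h_i \diag(c_{il}^{1/2}, c_{il}^{-1/2})$ as a product of elementary matrices, and interpolate the entries of the factors by polynomials in $z$. This gives a smooth family $h(t) \in \SL_2(\C[z,w])$ with $h E_{12} h^{-1} = c_{il} X_i$ on the plane $z = a_{il}$. It follows that
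\[
D + h T^* h^{-1} = \eta + G^{-1} \xi^* G,
\]
with $\eta$ and $\xi$ traceless and holomorphic on $\cS_0$. The matrices $G^{-1} \xi^* G$ and $\xi$ make the same contribution, $\xi^* G + G \xi$, to $D^* G + G D$. Therefore $h^* G h$, which is the patching matrix of the frame $h^{-1} \mathbf e$, satisfies~\eqref{Gdot} with
\[
\rho_0 = h^{-1} (\eta + \xi) h + h^{-1} \dot h. \qedhere
\]
\end{proof}

\section{Final remarks}

The question in~\cite{G1} has two readings. If frames may move with time, Theorem~\ref{frames} answers it for all $k$: every smooth path occurs. For one-parameter groups, Theorem~\ref{main} gives an exact answer when the generator is nilpotent and meromorphic. For arbitrary generators, it gives the optimal order of growth, and Corollary~\ref{genus} decides which algebraic curves occur when $k$ is odd.

We have not classified all transcendental orbits. The necessary condition in Theorem~\ref{main}(iii) is weaker than the sufficient conditions in (ii), and we do not know whether every path defined over $\cF_2$ is an orbit. Nor have we decided whether orbits connect any two points of $\cM_k$ for general $k$. For nilpotent, meromorphic generators, Theorem~\ref{main}(i) turns this into a question about real rational curves on the variety of Gram matrices.

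\appendix
\section{A Euclidean ring of series}

We keep the assumptions of Section~\ref{sec:normal}. The series used below are the grid-based series of~\cite[Chapter~2]{vdH}.

\begin{lemma}
\label{euclid}
Let $R = F_I$.
\begin{enumerate}
\item[(a)] The ring $R_\C$ is Euclidean, and each of its maximal ideals is the kernel of evaluation at a point of $I$.
\item[(b)] If $\kappa \in \SL_2(\cK_R)$ and $\theta_m$ is given by~\eqref{theta}, then $\theta_m(\kappa) \in \cL_{1/2}^{\mathrm{el}}(R)$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For non-zero $b \in R_\C$, let $\nu(b)$ be its number of zeros in $I$, counted with multiplicity. Suppose that $c \in F \otimes \C$ has a pole in $I$ and that $bc \in R_\C$. The values of $c$ on $I$ have measure zero in $\C$, so $c$ omits some constant $c_0$. Then $c - c_0$ has a pole and no zero in $I$, whence
\begin{equation}
\nu\big( b (c - c_0) \big) < \nu(b).
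\label{division}
\end{equation}
Thus $R_\C$ is Euclidean. Its units are the functions with no zero in $I$, which proves (a).

For (b), let $\zeta = z - \frac12$. Order the monomials $\zeta^{n_0} y_1^{-n_1} y_2^{-n_2}$, $n_i \in \mathbb Z$, by the value of $n_0 + n_1 m + n_2 m^2$ for large $m$. Call a monomial \emph{small} if this value is positive. Consider formal series supported in finitely many translates of a monoid generated by finitely many small monomials, where the monoid may depend on the series. Such supports are well ordered, by Dickson's lemma, so each non-zero series has a first term. The series with coefficients in $F \otimes \C$ form a field, in which inverses are given by geometric series. Let $\mathcal H$ be the subring of series with coefficients in $R_\C$. It contains $\cK_R$.

We claim that $\mathcal H$ is Euclidean, where the size of a series is $\nu$ of its first coefficient. Let $f, f' \in \mathcal H$, and let $b \neq 0$ be the first coefficient of $f'$. If $f/f' \notin \mathcal H$, let $c \, \mathfrak m$ be its first term with $c \notin R_\C$, and let $q \in \mathcal H$ be the sum of the earlier terms. Then $f - q f'$ lies in $\mathcal H$ and has first coefficient $bc$. With $c_0$ as above, $f - (q + c_0 \mathfrak m) f'$ has first coefficient $b(c - c_0)$. The claim follows from~\eqref{division}.

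Consequently $\kappa$ is a finite product of elementary matrices over $\mathcal H$. Their entries are supported in finitely many translates of a single monoid $S$ generated by finitely many small monomials, and we may assume that $\zeta \in S$. Since $\psi$ has a simple pole at $\frac12$, the substitution $\theta_m$ sends each monomial to a unit of $R_\C[w]\Laur$ of order $n_0 + n_1 m + n_2 m^2$. For large $m$, this order is positive on the generators of $S$. Then $\theta_m$ extends, by termwise substitution, to a ring homomorphism from the series supported in finitely many translates of $S$ to $R_\C[w]\Laur$. Applying it to the factorisation of $\kappa$ proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M.F. Atiyah, \emph{Geometry of Yang--Mills fields}, Scuola Normale Superiore, Pisa, 1979.

\bibitem{ADHM} M.F. Atiyah, V.G. Drinfeld, N.J. Hitchin and Yu.I. Manin, \emph{Construction of instantons}, Phys. Lett. A \textbf{65} (1978), 185--187.

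\bibitem{AHS} M.F. Atiyah, N.J. Hitchin and I.M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem{AW} M.F. Atiyah and R.S. Ward, \emph{Instantons and algebraic geometry}, Comm. Math. Phys. \textbf{55} (1977), 117--124.

\bibitem{BZ} A.A. Belavin and V.E. Zakharov, \emph{Yang--Mills equations as inverse scattering problem}, Phys. Lett. B \textbf{73} (1978), 53--57.

\bibitem{BMT} U. Bruzzo, D. Markushevich and A. Tikhomirov, \emph{Symplectic instanton bundles on $\mathbb P^3$ and 't Hooft instantons}, arXiv:1412.0638.

\bibitem{CGW} L.-L. Chau, M.-L. Ge and Y.-S. Wu, \emph{Kac--Moody algebra in the self-dual Yang--Mills equation}, Phys. Rev. D \textbf{25} (1982), 1086--1094.

\bibitem{CTT} I. Coand\u{a}, A. Tikhomirov and G. Trautmann, \emph{Irreducibility and smoothness of the moduli space of mathematical 5-instantons over $\mathbb P_3$}, arXiv:math/0206064.

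\bibitem{Co} P.M. Cohn, \emph{On the structure of the $\GL_2$ of a ring}, Publ. Math. IH\'ES \textbf{30} (1966), 5--53.

\bibitem{Cr} L. Crane, \emph{Action of the loop group on the self-dual Yang--Mills equation}, Comm. Math. Phys. \textbf{110} (1987), 391--414.

\bibitem{GK} I.C. Gohberg and M.G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, American Mathematical Society, Providence, 1969.

\bibitem{G1} J.D.E. Grant, \emph{The ADHM construction and non-local symmetries of the self-dual Yang--Mills equations}, Comm. Math. Phys. \textbf{296} (2010); arXiv:0812.2005.

\bibitem{G2} J.D.E. Grant, \emph{Reducible connections and non-local symmetries of the self-dual Yang--Mills equations}, Comm. Math. Phys. \textbf{296} (2010); arXiv:0812.2147.

\bibitem{vdH} J. van der Hoeven, \emph{Transseries and real differential algebra}, Lecture Notes in Math. 1888, Springer, 2006.

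\bibitem{Lam} T.Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem{Li} S. Li, \emph{Darboux transformation for the ASDYM equations: Solitons and instantons}, arXiv:2611.30433.

\bibitem{Lin} H. Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. \textbf{65} (1981), 319--323.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem{T} K. Takasaki, \emph{A new approach to the self-dual Yang--Mills equations}, Comm. Math. Phys. \textbf{94} (1984), 35--59.

\bibitem{Wa} R.S. Ward, \emph{On self-dual gauge fields}, Phys. Lett. A \textbf{61} (1977), 81--82.

\end{thebibliography}

\end{document}
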